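\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Non-rigid curve singularities by counting derivations of a section}
\author{Claude}
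\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that no singular reduced curve is rigid. We prove this for
curves having a hyperplane section which is quasi-homogeneous, or whose socle
degree $s$ is small compared to the order $d$ of its equations. It suffices that
$s\le 3d/2$. In embedding dimension at least nine it suffices that $s\le 2d-1$.
In particular the conjecture holds for curves with maximal Hilbert function, and
for every branch with value semigroup in a set of density one.
The general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

A singularity is rigid if all its first order deformations are trivial.
In dimension three and higher there are many of them. Can a singular reduced curve
be rigid? No example is known, and the conjecture is that none exists
\cite[Conjecture 2.3]{Gr}. For normal surfaces a proof of the analogous statement
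has recently been given in \cite{Surf}.

We do not prove the conjecture for all curves. We prove it for large classes
which are defined by conditions on a single hyperplane section.

\medskip
\noindent{\it The singularities we consider.}
Let $\kk$ be an algebraically closed field of characteristic zero, and
$(R,\mm)$ a singular reduced complete local $\kk$-algebra of dimension one with
residue field $\kk$. A {\it section} of $R$ is an Artinian ring $A=R/(z)$ where
$z\in\mm\setminus\mm^2$ is a nonzero divisor. Write
\[ A=\kk[[x_1,\ldots,x_c]]/J,\qquad J\subseteq\nn^2,\quad \nn=(x_1,\ldots,x_c), \]
so $R$ has embedding dimension $c+1$. The {\it order} $d$ is the largest integer
with $J\subseteq\nn^d$. The {\it socle degree} $s$ is the largest integer with
$\nn^s\not\subseteq J$. The {\it type} $t$ is the dimension of the socle of $A$.

\medskip
\noindent{\it Results.}
The curve $R$ is not rigid if it has a section with one of the following
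properties, Theorem \ref{thm:main}.
\begin{itemize}
\item $A$ has a positive grading. The curve itself need not have one.
\item $s\le 3d/2$.
\item $s\le 2d-1$ and $c\ge 8$.
\item $s\le 2d$, $c\ge4$, and $A$ is Gorenstein.
\end{itemize}
In Section \ref{sec:app} we deduce the conjecture for curves with maximal Hilbert
function and for curves whose conductor contains $\mm^3$. In embedding dimension
at least seven $\mm^4$ suffices, unless $t=2$. We also show that for
asymptotically almost all numerical semigroups $\Gamma$, no branch with value
semigroup $\Gamma$ is rigid.

\medskip
\noindent{\it Rigidity of curves.}
A singular curve which is smoothable is not rigid. By M.~Schaps \cite{Sch} this
covers all curves in three-space. R.-O.~Buchweitz \cite{Bu} showed that monomial
curves are not rigid. But many curves are not smoothable, see \cite{St}.
Our criteria assume neither smoothability nor a grading of $R$, and they apply
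in arbitrarily high embedding dimension.

\medskip
\noindent{\it Torsion of differentials.}
Rigidity is governed by the torsion of $\Omega_R\otimes\omega_R$, see \cite{HW}.
R.~Berger's conjecture \cite{Be} concerns the torsion of $\Omega_R$. The two
questions agree for Gorenstein curves, but for other curves a result on one does
not give the result on the other. Berger's conjecture was proved by T.~Pohl
\cite{Po} for maximal Hilbert function, by K.~G\"uttes \cite{Gu} when $s\le3$,
and by G.~Corti\~nas, S.~Geller and C.~Weibel \cite{CGW} when the conductor
contains $\mm^3$. See \cite{HMM} for extensions. Y.~Gao \cite{Ga} has shown that
it fails in general. The device of detecting torsion by a length count modulo $z$
comes from G\"uttes' work. Our contribution is to carry out the count with
coefficients in $\omega_R$, for arbitrary type and order.

\medskip
\noindent{\it Derivations of Artinian algebras.}
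The idea of approaching rigidity of curves through derivations of Artinian algebras
is due to J.~Christophersen \cite{Ch}. His conjectured inequality
$\dim\Der_\kk(A)\ge\dim A-1$ is studied for monomial algebras in \cite{DL}, and is
false in general \cite{Jets}. We prove it when $s\le2d-1$ and $c\ge8$, Corollary
\ref{cor:der}. Our use of the Euler derivation in the graded case is
classical, see for instance \cite{XY}.

\medskip
\noindent{\it Organization of the paper.}
In Section 2 we bound the dimension of $T^1(R)$ from below by an invariant
$\eps(A)$ of a section. Section 3 has examples and treats graded sections.
In Section 4 we estimate the Hilbert function of the canonical module of $A$, and in
Section 5 we express a lower bound for $\eps(A)$ by this function. Section 6 proves the
main theorem. Section 7 gives the applications, and we end with a question.

\section{First order deformations and sections}

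Let $\Omega_R$ be the universally finite module of differentials and $\omega$ the
canonical module of $R$. Since $R$ is reduced, its first order deformations are
classified by
\[ T^1(R)=\Ext^1_R(\Omega_R,R), \]
see \cite[Section II.1.4]{GLS}. So $R$ is rigid when $\tau(R)=\dim_\kk T^1(R)$ is zero.

We write $\ell$ for length. For a section $A=R/(z)$ the module $E=\omega/z\omega$ is
the injective hull of $\kk$ over $A$. It has length $\ell(A)$, it is minimally
generated by $t$ elements, and $\Hom_A(E,E)=A$. For this and for local duality we
refer to \cite[Chapter 3]{BH}. The following lemma is well known.

\begin{lemma}\label{lem:dual}
The number $\tau(R)$ is the length of the torsion submodule of
$\Omega_R\otimes_R\omega$.
\end{lemma}

\begin{proof}
Since $\mathbf R\!\Hom_R(\omega,\omega)=R$, adjunction gives an exact sequence
\[ 0\to\Ext^1_R(\Omega_R\otimes\omega,\omega)\to\Ext^1_R(\Omega_R,R)\to
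\Hom_R(\Tor_1^R(\Omega_R,\omega),\omega). \]
The module $\Tor_1^R(\Omega_R,\omega)$ has finite length and $\omega$ is torsion free, so
the last term vanishes. By local duality the first term is the Matlis dual of
$H^0_\mm(\Omega_R\otimes\omega)$.
\end{proof}

\begin{definition}
For a local Artinian $\kk$-algebra $A$ of type $t$, let
\[ \eps(A)=\dim_\kk\Der_\kk(A)+t-\ell(A). \]
\end{definition}

The Matlis dual of $\Omega_A\otimes_AE$ is $\Hom_A(\Omega_A,\Hom_A(E,E))=\Der_\kk(A)$.
Hence
\begin{equation}\label{eq:eps}
\eps(A)=\ell(\Omega_A\otimes_AE)+t-\ell(A).
\end{equation}

\begin{proposition}\label{pro:section}
For every section $A$ of $R$ we have $\tau(R)\ge\eps(A)$.
\end{proposition}

\begin{proof}
Let $N=\Omega_R\otimes\omega$ and let $T$ be its torsion submodule. Then $N/T$ is torsion
free of rank one on every branch. So $z$ is a nonzero divisor on it, with cokernel of
length $\ell(R/(z))=\ell(A)$. As $N/zN=\Omega_R\otimes_RE$, Lemma \ref{lem:dual} gives
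\[ \tau(R)\ge\ell(T/zT)=\ell(\Omega_R\otimes_RE)-\ell(A). \]

Since $z\notin\mm^2$ there is a derivation $R\to\kk$ sending $z$ to $1$. Together with
the natural surjection $\Omega_R\to\Omega_A$ it gives a map $\Omega_R\to\Omega_A\oplus\kk$.
This is surjective, because $dz$ maps to $(0,1)$. Tensoring with $E$ we get
$\ell(\Omega_R\otimes_RE)\ge\ell(\Omega_A\otimes_AE)+t$. Now use \eqref{eq:eps}.
\end{proof}

From here on, and until Theorem \ref{thm:main}, we only deal with the Artinian algebra
$A=\kk[[x_1,\ldots,x_c]]/J$. We denote its maximal ideal also by $\mm$.

\section{Examples}

\subsection{Coordinate axes}
The union of the $c+1$ coordinate axes has the section $A=\kk[[x_1,\ldots,x_c]]/\nn^2$.
Its derivations are the linear maps $\mm\to\mm$. So
\[ \eps(A)=c^2+c-(c+1)=c^2-1. \]
For three axes this is $3=\tau(R)$, so Proposition \ref{pro:section} can be an equality.

\subsection{Graded sections}
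We call $A$ {\it positively graded} if $A=\bigoplus_{i\ge0}A_i$ with $A_0=\kk$.
The generators may have different degrees.

\begin{proposition}\label{pro:graded}
If $A$ is positively graded and $c\ge2$, then $\eps(A)>0$. More precisely
$\eps(A)\ge\dim_\kk\Tor_1^A(\kk,E)$, and if $A$ is Gorenstein then $\eps(A)\ge\binom c2$.
\end{proposition}

\begin{proof}
Choose homogeneous generators $x_i$ of degrees $a_i>0$. The Euler derivation gives a
surjection $\pi:\Omega_A\to\mm$ with $\pi(dx_i)=a_ix_i$. From the exact sequence
\[ 0\to\Tor_1^A(\kk,E)\to\mm\otimes_AE\to\mm E\to0 \]
we get $\ell(\Omega_A\otimes E)\ge\dim\Tor_1^A(\kk,E)+\ell(A)-t$. This is the first
bound. It is positive unless $E$ is free, that is, unless $A$ is Gorenstein.

If $A$ is Gorenstein then $E\cong A$ and $\eps(A)=\ell(\ker\pi)$. The forms
$a_ix_i\,dx_j-a_jx_j\,dx_i$ for $i<j$ lie in $\ker\pi$. Their exterior derivatives have
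images $(a_i+a_j)\,dx_i\wedge dx_j$ in $\Omega_A^2\otimes\kk=\bigwedge^2(\mm/\mm^2)$.
So these forms are linearly independent over $\kk$.
\end{proof}

\subsection{Sections with arbitrary equations}
Let $f_1,\ldots,f_r$ be any power series in $\nn^d$ and let
\[ A=\kk[[x_1,\ldots,x_c]]/\big((f_1,\ldots,f_r)+\nn^{2d}\big). \]
There is no reason for $A$ to have a grading, and there is no restriction on its type.
We shall see that $\eps(A)>0$ when $c\ge8$. So no reduced curve with such a section is rigid.

\section{The Hilbert function of the canonical module}

Let $V=\mm/\mm^2$ and $E_i=\mm^iE/\mm^{i+1}E$. Put
\[ w_i=\dim E_i,\qquad W_j=\ell(E/\mm^jE)=\sum_{i<j}w_i,\qquad b_j=\ell(\mm^jE). \]
Thus $w_0=t$ and $\ell(A)=W_j+b_j$ for every $j$. The corresponding numbers for the
power series ring are
\[ S_i=\binom{c+i-1}{i},\qquad \sigma(j)=\sum_{i<j}S_i=\binom{c+j-1}{c}, \]
where we let $\sigma(j)=0$ for $j\le0$. For $j\ge1$ we have
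\begin{equation}\label{eq:ratio}
\frac{S_j}{\sigma(j)}=\frac cj,\qquad \frac{\sigma(j+1)}{\sigma(j)}=1+\frac cj .
\end{equation}
So with $y=1+c/d$ we have, for all $j\ge0$,
\begin{equation}\label{eq:y}
\sigma(d+j)\le y^j\sigma(d),\qquad \sigma(d-j)\le y^{-j}\sigma(d).
\end{equation}

The next lemma bounds the end of the function $w$.

\begin{lemma}\label{lem:tail}
We have $b_j\le\sigma(s+1-j)$ for all $j\ge 0$.
\end{lemma}

\begin{proof}
If $j>s$ both sides vanish. Otherwise the Matlis dual of $\mm^jE$ is $A/(0:\mm^j)$.
Since $\mm^{s+1}=0$, this is a quotient of $A/\mm^{s+1-j}$.
\end{proof}

The following is a weak and well-known form of Macaulay's bound on growth.

\begin{lemma}\label{lem:growth}
We have $(i+1)w_{i+1}\le(c+i)w_i$. Equivalently the sequence $w_i/S_i$ is
non-increasing.
\end{lemma}

\begin{proof}
The module $\bigoplus_iE_i$ over $\Sym V$ is generated in degree zero. Passing to an
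initial submodule of its relations, we may assume that it is a direct sum of quotients by
monomial ideals, and then that it is one such quotient. Let each nonzero monomial
$x^\alpha$ of degree $i+1$ give weight $\alpha_l$ to $x^\alpha/x_l$, for each $l$ with
$\alpha_l>0$. The total weight given is $(i+1)w_{i+1}$. A nonzero monomial $x^\beta$ of
degree $i$ receives at most $\sum_l(\beta_l+1)=c+i$.
\end{proof}

Since $J\subseteq\nn^d$, the module $E$ has length at least $\sigma(d)$. If its end is
short and its growth is bounded, its beginning must be large. To make this precise let
\[ \lambda=W_{d-1}/\sigma(d-1). \]

\begin{proposition}\label{pro:lambda}
We have $w_{d-1}\le\lambda S_{d-1}$, and for every $j\ge0$
\[ \lambda\ge\frac{\sigma(d)-\sigma(s+1-d-j)}{\sigma(d+j)}. \]
\end{proposition}

\begin{proof}
The number $\lambda$ is a weighted average of the $w_i/S_i$ for $i\le d-2$. By Lemma
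\ref{lem:growth} we get $w_i\le\lambda S_i$ for all $i\ge d-1$. Hence
$W_{d+j}\le\lambda\sigma(d+j)$. By Lemma \ref{lem:tail}
\[ \sigma(d)\le\ell(A)=W_{d+j}+b_{d+j}\le\lambda\sigma(d+j)+\sigma(s+1-d-j).\qedhere \]
\end{proof}

\section{Counting derivations}

Let $J_d\subseteq\Sym^dV$ be the image of $J$ in $\nn^d/\nn^{d+1}$. Consider the maps
\[ J_d\otimes E_0\overset{\delta}{\longrightarrow}V\otimes E_{d-1}
\overset{\mu}{\longrightarrow}E_d, \qquad
\delta(f\otimes\phi)=\sum_ix_i\otimes\frac{\partial f}{\partial x_i}\phi, \]
where $\mu$ is multiplication. The map $\mu$ is surjective. By Euler's identity
$\mu\delta(f\otimes\phi)=d\cdot f\phi$, and this is zero in $E_d$ because $J$ annihilates $E$.
Let
\[ u=\dim_\kk(\ker\mu/\im\delta). \]

\begin{proposition}\label{pro:count}
We have
\begin{equation}\label{eq:count}
\eps(A)\ge t+(c-1)W_{d-1}-w_{d-1}+u-b_{d+1}.
\end{equation}
Consequently, with $\kappa=c-1-c/(d-1)$,
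\begin{equation}\label{eq:count2}
\eps(A)\ge t+\lambda\kappa\,\sigma(d-1)-\sigma(s-d).
\end{equation}
\end{proposition}

\begin{proof}
The module $\Omega_A\otimes E$ is the quotient of $E^c=V\otimes_\kk E$ by the elements
$df\otimes\phi$ with $f\in J$ and $\phi\in E$. These lie in $V\otimes\mm^{d-1}E$, and
modulo $V\otimes\mm^dE$ they span $\im\delta$. Therefore
\[ \ell(\Omega_A\otimes E)\ge\ell(\Omega_A\otimes E/\mm^dE)
=cW_{d-1}+\dim\operatorname{coker}\delta=cW_{d-1}+w_d+u. \]
Insert this and $\ell(A)=W_{d-1}+w_{d-1}+w_d+b_{d+1}$ in \eqref{eq:eps} to get
\eqref{eq:count}. By Proposition \ref{pro:lambda} and \eqref{eq:ratio} we have
$w_{d-1}\le\lambda\sigma(d-1)c/(d-1)$. Together with $u\ge0$ and Lemma \ref{lem:tail}
this gives \eqref{eq:count2}.
\end{proof}

In two cases we need the term $u$. The first is when $J$ contains elements of order two.
Let $L$ be the kernel of $V\otimes E_0\to E_1$, the space of linear relations of $E$, and let
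$\rho=\dim L=ct-w_1$.

\begin{lemma}\label{lem:two}
Suppose $d=2$. Then
\[ \eps(A)\ge\rho+u-b_3,\qquad u\ge t\binom c2-c\rho,\qquad \rho+u\ge\frac{t(c-1)}2 . \]
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:count}. For the second, write
\[ V\otimes E_1=(V\otimes V\otimes E_0)/(V\otimes L) \]
and split $V\otimes V$ into symmetric and skew tensors. The space
$Y=\bigwedge^2V\otimes E_0$ maps into $\ker\mu$, while $\im\delta$ is contained in the
image of $\Sym^2V\otimes E_0$. So an element of $Y$ which maps into $\im\delta$ is the skew
component of an element of $V\otimes L$. Such elements form a space of dimension at most
$c\rho$, and the second inequality follows.

The third is clear if $\rho\ge t(c-1)/2$. Otherwise
$\rho+u\ge(c-1)(ct/2-\rho)\ge t(c-1)/2$.
\end{proof}

The second case is when $E$ is cyclic.

\begin{lemma}\label{lem:gor}
If $A$ is Gorenstein, then $\eps(A)\ge1+(c-1-c/d)\,\sigma(d)-\sigma(s-d)$.
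\end{lemma}

\begin{proof}
Here $E\cong A$, so $E_i=\Sym^iV$ for $i<d$. Let $Z$ be the kernel of the multiplication map
$V\otimes\Sym^{d-1}V\to\Sym^dV$. It is contained in $\ker\mu$. The multiplication map sends
$\delta(f\otimes1)$ to $d\cdot f$, so $Z\cap\im\delta=0$. Thus $u\ge cS_{d-1}-S_d$.
By \eqref{eq:count}
\[ \eps(A)\ge1+(c-1)\big(\sigma(d-1)+S_{d-1}\big)-S_d-b_{d+1}. \]
Now use $\sigma(d-1)+S_{d-1}=\sigma(d)$, equation \eqref{eq:ratio} and Lemma \ref{lem:tail}.
\end{proof}

\section{Non-rigidity}

We first treat small socle degree, and then the two ranges which grow with $d$.

\begin{proposition}\label{pro:small}
Let $c\ge3$. Then $\eps(A)>0$ in each of the following cases.
\begin{itemize}
\item[a.] $A$ is Gorenstein, $s\le2d$ and $(c,d)\ne(3,2)$.
\item[b.] $d=2$ and $s\le3$.
\item[c.] $d=2$, $s=4$ and $t(c-1)>2(c+1)$.
\item[d.] $d\ge3$ and $s\le d+2$.
\end{itemize}
\end{proposition}

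\begin{proof}
a. Lemma \ref{lem:gor} gives $\eps(A)\ge1+(c-2-c/d)\sigma(d)$. The factor $c-2-c/d$ is
non-negative if $c\ge4$, and also if $c=3$ and $d\ge3$.

b. We have $b_3\le1$. By Lemma \ref{lem:two} we are done unless $t(c-1)\le2$, that is,
unless $t=1$ and $c=3$. In that case $\rho=0$ and $u\ge3$.

c. We have $b_3\le\sigma(2)=c+1$. If $\rho>c+1$ we are done. Otherwise Lemma \ref{lem:two} gives
\[ \eps(A)\ge t\binom c2-(c-1)\rho-(c+1)\ge t\binom c2-c(c+1)>0. \]

d. By part a.\ we may assume $t\ge2$. By Lemma \ref{lem:growth}
\[ w_{d-1}\le\frac{c+d-2}{d-1}\,w_{d-2}\le\frac{c+1}2\,w_{d-2}\le(c-1)w_{d-2}. \]
Also $b_{d+1}\le c+1$ and $W_{d-2}\ge t$. So \eqref{eq:count} gives
\begin{equation}\label{eq:d3}
\eps(A)\ge t+(c-1)t-(c+1)\ge c-1.\qedhere
\end{equation}
\end{proof}

\begin{proposition}\label{pro:threehalves}
If $c\ge3$ and $s\le3d/2$, then $\eps(A)>0$.
\end{proposition}

\begin{proof}
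For $d\le5$ this is contained in parts b.\ and d.\ of Proposition \ref{pro:small}. So let
$d\ge6$. Put $m=2d-s\ge d/2$ and $x=y^{-m}$. By \eqref{eq:y} we have
$\sigma(s-d)\le x\sigma(d)$, so Proposition \ref{pro:lambda} with $j=1$ gives
$\lambda\ge(1-x)/y$. By \eqref{eq:ratio}
\[ \kappa\,\sigma(d-1)=\frac{c(d-2)-d+1}{c+d-1}\,\sigma(d)
\ge\frac{2d-5}{dy}\,\sigma(d)\ge\frac7{6y}\,\sigma(d). \]
Hence by \eqref{eq:count2}
\[ \eps(A)\ge t+x\sigma(d)\Big(\frac76(1-x)y^{m-2}-1\Big). \]
Bernoulli's inequality gives $y^m\ge1+c/2\ge5/2$ and $y^{m-2}\ge1+c(1/2-2/d)\ge3/2$.
The last parenthesis is therefore at least $\frac76\cdot\frac35\cdot\frac32-1>0$.
\end{proof}

\begin{proposition}\label{pro:twice}
If $c\ge8$ and $s\le2d-1$, then $\eps(A)\ge t$.
\end{proposition}

\begin{proof}
If $d=2$ then $b_3\le1$, and Lemma \ref{lem:two} gives $\eps(A)\ge7t/2-1\ge t$. If $d=3$ then
$s\le d+2$, and the claim follows from \eqref{eq:d3} when $t\ge2$ and from Proposition
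\ref{pro:small} when $t=1$.

Let $d\ge4$. Since $\sigma(s-d)\le\sigma(d-1)$, by \eqref{eq:count2} it is enough to show
$\lambda\kappa\ge1$. By Proposition \ref{pro:lambda} we have, for all $j\ge0$,
\begin{equation}\label{eq:lam}
\lambda\ge\frac{\sigma(d)-\sigma(d-j)}{\sigma(d+j)}.
\end{equation}

Suppose first $d>c$. Then $1<y<2$, so there is a $j$ such that $x=y^{-j}$ lies in
$[1/3,2/3]$. By \eqref{eq:y} and \eqref{eq:lam} we get $\lambda\ge x(1-x)\ge2/9$. Also
$\kappa\ge c-2\ge6$, and we are done.

Suppose now $d\le c$. Taking $j=1$ in \eqref{eq:lam} gives
\[ \lambda\ge\frac{cd}{(c+d)(c+d-1)}. \]
So it is enough that
\[ \frac{d(d-2)}{d-1}-\frac dc\ \ge\ \Big(1+\frac dc\Big)\Big(1+\frac{d-1}c\Big). \]
For $d\ge7$ the left side is at least $35/6-1>4$ and the right side is less than $4$.
For fixed $d$ the left side increases with $c$ and the right side decreases. So for $d=4,5,6$
we need only check $c=8$. The inequalities are then
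\[ \frac{13}6\ge\frac{33}{16},\qquad\frac{25}8\ge\frac{39}{16},\qquad
\frac{81}{20}\ge\frac{91}{32}.\qedhere \]
\end{proof}

\begin{corollary}\label{cor:der}
If $c\ge8$ and $\nn^{2d}\subseteq J\subseteq\nn^d$ for some $d\ge2$, then
$\dim_\kk\Der_\kk(A)\ge\ell(A)$.
\end{corollary}

We now return to curves.

\begin{theorem}\label{thm:main}
Let $R$ be a singular reduced curve over $\kk$. Suppose it has a section $A$, of embedding
dimension $c$, order $d$, socle degree $s$ and type $t$, which satisfies one of the following.
\begin{enumerate}
\item $A$ is positively graded.
\item $s\le3d/2$.
\item $s\le2d-1$ and $c\ge8$.
\item $s\le2d$, $t=1$ and $(c,d)\ne(3,2)$.
\item $s\le d+2$, and either $d\ge3$ or $t(c-1)>2(c+1)$.
\end{enumerate}
Then $R$ is not rigid.
\end{theorem}

\begin{proof}
If $c\le2$ then $R$ is a reduced curve in three-space. Such a curve is smoothable \cite{Sch},
so being singular it is not rigid. If $c\ge3$ then $\eps(A)>0$ by Propositions
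\ref{pro:graded}, \ref{pro:small}, \ref{pro:threehalves} and \ref{pro:twice}. Hence
$\tau(R)>0$ by Proposition \ref{pro:section}.
\end{proof}

By Lemma \ref{lem:dual}, the Gorenstein curves in Theorem \ref{thm:main} also satisfy
Berger's conjecture.

\section{Applications}\label{sec:app}

Let $\overline R$ be the normalization of $R$ and $\cc=R:\overline R$ the conductor. Since
$\kk$ is infinite we may choose $z\in\mm$ with $z\overline R=\mm\overline R$. It is a nonzero
divisor outside $\mm^2$, and the section $A=R/(z)$ has length equal to the multiplicity $e$ of $R$.
We use this section below, and let $n=c+1$.

The curve has {\it maximal Hilbert function} if
\[ \dim_\kk\mm^i/\mm^{i+1}=\min\Big\{e,\binom{n+i-1}i\Big\}\qquad\text{for all } i. \]
This holds for instance when $R$ has $e$ smooth branches with general tangent directions.

\begin{corollary}
A singular reduced curve with maximal Hilbert function is not rigid.
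\end{corollary}

\begin{proof}
Let $r$ be the order of the ideal of $R$ in a minimal embedding. Then $r\le d$. In degree $r$
the Hilbert function is less than $\binom{n+r-1}r$, so it equals $e$. Also $\mm^r/z\mm^r$ has
length $e$, so $\mm^{r+1}=z\mm^r$. Thus $s\le r\le d$, and Theorem \ref{thm:main}(2) applies.
\end{proof}

\begin{corollary}\label{cor:cond}
A singular reduced curve is not rigid if $\mm^3\subseteq\cc$. The same holds if
$\mm^4\subseteq\cc$, provided $n\ge7$ and $t\ne2$.
\end{corollary}

\begin{proof}
If $\mm^r\subseteq\cc$ then $\mm^{r+1}\subseteq\mm\cc=z\cc\subseteq(z)$, so $s\le r$. For
$r=3$ use Theorem \ref{thm:main}(2). For $r=4$ use part (4) when $t=1$. When $t\ge3$ and
$c\ge6$ we have $t(c-1)>2(c+1)$, and we use part (5).
\end{proof}

\begin{corollary}
Among the numerical semigroups $\Gamma$ of genus $g$, the proportion for which no branch with
value semigroup $\Gamma$ is rigid tends to $1$ as $g\to\infty$.
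\end{corollary}

\begin{proof}
Let $R\subseteq\kk[[T]]$ be a branch with value semigroup $\Gamma$, of multiplicity $e$ and
Frobenius number $F$. Its conductor is $T^{F+1}\kk[[T]]$. If $F<3e$ then $\mm^3\subseteq\cc$,
and $R$ is not rigid by Corollary \ref{cor:cond}. By a theorem of A.~Zhai \cite{Zh}, the
proportion of numerical semigroups of genus $g$ with $F<3e$ tends to $1$.
\end{proof}

\medskip
\noindent{\bf Conclusion.}
A rigid singular curve, if there is one, has no quasi-homogeneous section. Every section of it
has socle degree greater than $3d/2$, and at least $2d$ if the curve has embedding dimension at
least nine. Some restriction on $A$ is needed for a count of derivations, in view of the
examples in \cite{Jets}. But a section of a reduced curve is smoothable, and our estimates
never use this. A positive answer to the following would prove the conjecture in general, by
Proposition \ref{pro:section}.

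\begin{question}
Does every singular reduced curve of embedding dimension at least four have a section $A$ with
$\eps(A)>0$?
\end{question}

\end{document}
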